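\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The sharp form of the recurrence and reciprocity theorem\\ for domino tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For fixed $m$, the number $T(m,n)$ of domino tilings of an $m$-by-$n$ rectangle
obeys a linear recurrence in $n$, and its extension to negative $n$ obeys the
reciprocity law $T(m,-2-n)=\pm T(m,n)$ of Stanley and Propp. We find the
shortest recurrence for every $m$. Its order is $2^{\lceil m/2\rceil}$,
multiplied by $7/8$ if $14\mid m+1$ and by $3/4$ if $30\mid m+1$. The reason
is that the units from which the characteristic roots are built satisfy just
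three independent multiplicative relations besides those that cause
reciprocity. This settles, for every width, a question raised by Stanley in
1985, and proves two conjectures of Guo and Tao. The main step answers a
question of R.~M.~Robinson: for $N>1$, the primitive part of the $N$th Pell
number is a square only when $N$ is $7$ or $30$.
\end{abstract}

\section{Introduction}\label{sec-intro}

Count the domino tilings of a $4$-by-$n$ rectangle, and continue the count to
negative $n$ by means of the recurrence $a_n=a_{n-1}+5a_{n-2}+a_{n-3}-a_{n-4}$.
The result is
$$\dots,36,11,5,1,1,0,1,1,5,11,36,\dots$$
The sequence has a mirror symmetry, and it satisfies no shorter recurrence.
Our aim is to say as much about rectangles of every width.

Write $T(m,n)$ for the number of domino tilings of an $m$-by-$n$ rectangle,
with $T(m,0)=1$. Propp \cite{Pr} showed combinatorially that for fixed $m$
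these numbers extend to a two-sided sequence satisfying a linear recurrence of
order at most $2^m$, and that
\begin{equation}\label{recip}
T(m,n)=\epsilon^{\,n}\,T(m,-2-n),
\end{equation}
where $\epsilon=-1$ if $m\equiv2\pmod4$ and $\epsilon=1$ otherwise. We prove
the following sharp form of this theorem. Let
$\sum_{n\ge0}T(m,n)x^n=P_m(x)/Q_m(x)$ in lowest terms, with $Q_m(0)=1$.

\begin{theorem}\label{main}
For every $m\ge1$, the least order of a linear recurrence with constant
coefficients satisfied by $T(m,n)$ is
$$
\rho=\deg Q_m=2^{\lceil m/2\rceil}\cdot
\begin{cases}
21/32&\text{if $210\mid m+1$,}\\
7/8&\text{if $14\mid m+1$ and $30\nmid m+1$,}\\
3/4&\text{if $30\mid m+1$ and $14\nmid m+1$,}\\
1&\text{otherwise.}
\end{cases}
$$
The two-sided sequence satisfies \eqref{recip}, and for $m\ge3$ we have
$$x^{\rho}Q_m(\epsilon/x)=Q_m(x),\qquad x^{\rho-2}P_m(\epsilon/x)=-P_m(x).$$
Every finite identity $\sum_k a_kT(m,n+k)+\epsilon^n\sum_k b_kT(m,k-n)=0$ that
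holds for all $n$ is a linear combination of translates of \eqref{recip} and
of the recurrence of order $\rho$.
\end{theorem}

The relation \eqref{recip} is of course known, and the difficulty lies in
finding $Q_m$. Reciprocity was observed by Klarner and Pollack \cite{KP} and
first proved by Stanley \cite{St}. It has since been carried over to
monomer-dimer coverings \cite{ABBP}, to other linearly growing graphs (in
unpublished work of Speyer, described in \cite{ABBP,HZ}), and to
non-intersecting paths \cite{HZ}. Stanley also proved that
$\rho\le2^{\lceil m/2\rceil}$ and conjectured that equality always holds; see
also \cite[Problem 33]{La}. He reported Lagarias's result that $Q_m$ is
irreducible, of the conjectured degree, when $m+1$ is an odd prime other
than~$7$. Recently Guo and Tao \cite{GT} showed that the conjecture fails when
$14$ or $30$ divides $m+1$, and conjectured that it fails in no other case.

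The characteristic roots of the recurrence are built from the units
$$\lambda(r)=\cos\pi r+\sqrt{1+\cos^2\pi r}\qquad(r\in\Q,\ 0<r<\tfrac12).$$
Reciprocity comes from the fact that changing the sign of the radical turns
$\lambda(r)$ into $-1/\lambda(r)$. Guo and Tao found three further relations:
\begin{equation}\label{sporadic}
\lambda(\tfrac17)=\lambda(\tfrac27)\lambda(\tfrac37),\qquad
\lambda(\tfrac1{30})=\lambda(\tfrac13)\lambda(\tfrac{11}{30}),\qquad
\lambda(\tfrac7{30})=\lambda(\tfrac13)\lambda(\tfrac{13}{30}).
\end{equation}
We show that there are no more.

\begin{theorem}\label{indep}
The numbers $\lambda(r)$ with $r\ne\frac17,\frac1{30},\frac7{30}$ are
multiplicatively independent.
\end{theorem}

Theorems \ref{main} and \ref{indep} contain Conjectures 10 and 9 of \cite{GT}
respectively; the latter concerns only relations with exponents $0,\pm1$. Both
theorems rest on a fact about the Pell numbers
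$u_N=(\alpha^N-\bar\alpha^N)/(\alpha-\bar\alpha)$, where
$\alpha,\bar\alpha=1\pm\sqrt2$. Their primitive parts $L_N$ are defined by
$u_N=\prod_{d\mid N}L_d$.

\begin{theorem}\label{pell}
If $N\ge3$ and $N\ne7,30$, then some prime not dividing $2N$ divides $L_N$ to
an odd power.
\end{theorem}

Robinson noticed that $L_7=13^2$ and $L_{30}=31^2$, and asked whether any
other $L_N$ with $N>1$ is a square \cite[A3]{Gu}. The answer was known to be
negative for $N\le10000$ \cite{OEIS}, and Guo and Tao suggested that the
question is related to theirs. Theorem \ref{pell} implies Ljunggren's theorem
\cite{Lj} on the equation $X^2+1=2Y^4$, which we do not use. Granville
\cite{Gr} proved the analogue of Theorem \ref{pell} for Lucas sequences
$x_{n+2}=bx_{n+1}+cx_n$ with positive discriminant and $c\equiv2\pmod4$, a
class that does not include the Pell sequence.

The proof runs from Theorem \ref{pell} back to Theorem \ref{main}. If $L_N$
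has no prime factor of the required kind, quadratic reciprocity imposes a
linear relation on the signs of certain cosines. Sections \ref{sec-signs} and
\ref{sec-three}, which are elementary, show that such a relation is almost
never possible. Sections \ref{sec-pell}, \ref{sec-mult} and \ref{sec-recip}
then prove the three theorems. No machine computation is needed.

\section{Signs of cosines}\label{sec-signs}

In this section and the next, $q>1$ is odd and squarefree, and all counts are
taken modulo~$2$. Let $U=(\Z/q\Z)^\times$ and $G=U/\{\pm1\}$. For real $x$,
let $C(x)$ be $1$ if $\cos2\pi x<0$ and $0$ otherwise, and define $S(x)$ in
the same way from $\sin 2\pi x$. For an integer $a$ and $j\in U$ put
$C_a(j)=C(aj/q)$ and $S_a(j)=S(aj/q)$, so that $S_{2a}=S_a+C_a$. Let $[a]$ be
$1$ if $a$ is prime to $q$ and $0$ otherwise. Our main object is
$$E(a,b)=\sum_{j\in G}C_a(j)C_b(j)\in\F_2 .$$
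For example, when $q=7$ the functions $C_1$ and $C_2$ take the values $0,1,1$
and $1,1,0$ at $j=1,2,3$, so $E(1,1)=0$ and $E(1,2)=1$.

The function $E$ is symmetric and even in each variable. It is also
homogeneous, in the sense that $E(ka,kb)=E(a,b)$ when $[k]=1$. If a prime
$p\mid q$ divides both $a$ and $b$ then $E(a,b)=0$: for $q=p$ every term is
$0$, and otherwise the terms are repeated in groups of $p-1$. Thus, with
$\iota=E(1,1)$ and $\kappa=E(1,2)$,
$$E(a,a)=\iota[a],\qquad E(a,2a)=\kappa[a].$$

The numbers $\iota$ and $\kappa$ count the reduced fractions with denominator
$q$ in $(\frac14,\frac12)$ and in $(\frac14,\frac38)$. By M\"obius inversion,
$\iota=\sum_{d\mid q}(\lfloor d/2\rfloor-\lfloor d/4\rfloor)$, so
$(-1)^\iota=\prod_{d\mid q}\bigl(\frac2d\bigr)$. Hence
\begin{equation}\label{iota}
\iota=0\quad\text{unless $q$ is a prime congruent to $\pm3$ mod $8$.}
\end{equation}
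Likewise $\kappa=\sum_{d\mid q}g(d)$, where
$g(d)=\lfloor3d/8\rfloor-\lfloor d/4\rfloor$. For odd $d$ we have
$g(d+8)=g(d)+1$ and $g(-d)=-g(d)$. Modulo $2$ this gives $g(7d)=g(d)+1$,
$g(5d)=g(3d)+1$ and $g(15d)=g(d)$. So $\kappa$ is the number of divisors of
$q/7$ if $7\mid q$, and the number of divisors of $q/15$ if $15\mid q$. Hence
\begin{equation}\label{kappa}
\text{if $\kappa=1$, then $7\mid q$ forces $q=7$, and $15\mid q$ forces $q=15$.}
\end{equation}

We need a companion to $E$. Let $h$ be the indicator function of
$(\frac14,\frac12)+\Z$, and put
$$D(a,b)=\sum_{j\in U}h(aj/q)\,S_b(j).$$
This too is homogeneous, and $D(0,b)=D(a,0)=D(a,a)=0$. If $q$ divides neither
$a$ nor $b$, then $D(a,b)=\sum_G C_a(S_a+S_b)$, as one sees by choosing from
each pair $\pm j$ the member with $S_a(j)=0$. For all $a$ and $b$,
\begin{equation}\label{double}
D(a,2b)=D(a,b)+E(a,b).
\end{equation}

\medskip\noindent\textbf{Addition laws.}
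Suppose that $\iota=0$, and write $c=a+b$ and $d=a-b$. We claim that
\begin{align}
E(c,d)&=E(a,c)+E(b,c)+E(a,d)+E(b,d),\label{addE}\\
E(a,b)&=D(a,c)+D(b,c).\label{addD}
\end{align}
A nonzero sum of two real numbers has the sign of at least one of them.
Applied to $\cos(x+y)+\cos(x-y)=2\cos x\cos y$, this gives
$(C_c+C_a+C_b)(C_d+C_a+C_b)=0$. Summing over $G$ yields \eqref{addE}.

Both sides of \eqref{addD} vanish if $q$ divides $a$, $b$ or $c$. Otherwise
the same principle, applied to $\sin x\cos y+\cos x\sin y=\sin(x+y)$, gives
$(S_c+S_a+C_b)(S_c+S_b+C_a)=0$. Summing,
$$E(a,b)+D(a,c)+D(b,c)=\sum_G(S_c+S_a)(S_c+S_b).$$
After the substitution $j\mapsto2j$, the right side counts the $j$ for which
$\tan\beta_1,\tan\beta_2,\tan\beta_3$ have the same sign, where
$(\beta_1,\beta_2,\beta_3)=(2\pi j/q)(a,b,-c)$. These angles sum to $0$, so
$$\tan\beta_3=\frac{\tan\beta_1+\tan\beta_2}{\tan\beta_1\tan\beta_2-1},\qquad
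\tan\beta_1\tan\beta_2-1=-\frac{\cos\beta_3}{\cos\beta_1\cos\beta_2}.$$
The tangents therefore agree in sign exactly when the product of the three
cosines is negative. The count is $\sum_G(C_a+C_b+C_c)=0$, which proves
\eqref{addD}.

\medskip\noindent\textbf{Removing a prime.}
Let $q=pq'$ with $p$ prime and $q'>1$, and let $E'$ and $D'$ be the functions
attached to $q'$. Let $p^*=\pm p\equiv1\pmod4$. Away from discontinuities,
$$\sum_{i=0}^{p-1}C(x+\tfrac ip)=C(p^*x),\quad
\sum_{i=0}^{p-1}S(x+\tfrac ip)=S(p^*x),\quad
\sum_{i=0}^{p-1}h(x+\tfrac ip)=h(p^*x)+\text{const}.$$
The first two identities come from the product formulas for $\cos px$ and
$\sin px$. The third holds because its two sides jump at the same points. Now
suppose $q'\nmid b$, and in the definitions of $E$ and $D$ sum first over the
nonzero residues of $j$ modulo $p$. If $p\mid a$ and $p\nmid b$, we get
\begin{equation}\label{low1}
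E(a,b)=E'(a,p^*b)+E'(a,b),\qquad D(a,b)=D'(a,p^*b)+D'(a,b).
\end{equation}
If $p\nmid a$ and $p\mid b$, we get
\begin{equation}\label{low2}
E(a,b)=E'(p^*a,b)+E'(a,b),\qquad D(a,b)=D'(p^*a,b)+D'(a,b)+\delta_p,
\end{equation}
where $\delta_p$ is $\varphi(q')/2$ times the constant above. All that matters
is that $\delta_p$ is independent of $a$ and $b$.

\medskip\noindent\textbf{Nonvanishing.}
\emph{There are coprime positive integers $a,b$ with $E(a,b)=1$.}

Suppose not; in particular $\iota=0$. For $0<x<\frac12$, let $H(x)$ be the
number of reduced fractions $j/q$ in $(x,\frac12)$. For $a\ge0$ let
$Z_a=\{(2i+1)/(4a):0\le i<a\}$, the set of points of $(0,\frac12)$ at which
$C(ax)$ jumps. For coprime $a\ge0$ and $b$ of opposite parity, put
$$\psi(a,b)=\sum_{x\in Z_a}C(bx)H(x).$$
The step functions $C(ax)$, $C(bx)$ and $H(x)$ jump on disjoint sets, since
the denominators involved contain different powers of $2$. The products
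$C(ax)C(bx)H(x)$ and $C(ax)H(x)$ vanish near $0$ and near $\frac12$, so each
has an even number of jumps. For $a,b\ge0$ this says that
$$\psi(a,b)+\psi(b,a)=E(a,b)=0,\qquad\sum_{x\in Z_a}H(x)=E(a,a)=0.$$
On $Z_a$ we have $C((b+2a)x)=C(bx)+1$, so the second equation gives
$\psi(a,b+2a)=\psi(a,b)$. Also $\psi(a,-b)=\psi(a,b)$. We can therefore reduce
to $0\le b<a$, exchange $a$ and $b$, and repeat. It follows that
$\psi(a,b)=\psi(1,0)=0$ always.

Now let $a\ge2$ be a power of $2$, and identify $Z_a$ with
$(\Z/4a\Z)^\times/\{\pm1\}$, a cyclic group of order $a$. The functions
$Z_a\to\F_2$ form its group algebra $\F_2[X]/(X+1)^a$, whose ideals are
totally ordered by inclusion. The functions $C(bx)$ with $b$ odd span one
ideal, and the functions invariant under $x\mapsto\frac12-x$ form another. The
first is not contained in the second, because $C(\frac12-x)=C(x)+1$. So it
contains the second. As $H$ is orthogonal to the first ideal, we conclude that
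$H(x)=H(\frac12-x)$ on $Z_a$. But $H(x)+H(\frac12-x)$ jumps at $1/q$, so it
equals $1$ on some interval, and this interval meets $Z_a$ when $a$ is large.
This contradiction proves the claim.

\section{Three relations}\label{sec-three}

We will meet the following conditions, each required for all integers $k$:
\begin{align}
D(2k,1)+E(k,1)&=\kappa[k],\tag{R0}\\
E(2k,1)+E(k,1)&=\kappa[k],\tag{R1}\\
E(k,1)&=0.\tag{R2}
\end{align}
In this section we prove that
\begin{quote}
\emph{condition \textup{(R2)} never holds, and if $\iota=0$, then
\textup{(R0)} implies $q=7$ and \textup{(R1)} implies $q=15$.}
\end{quote}

We first extend the conditions to all pairs $(a,b)$ with $\gcd(a,b,q)=1$; all
pairs in this section are of this kind. Assume one of the conditions, and let
$J(a,b)$ be its left side with $(a,b)$ in place of $(k,1)$. If $[b]=1$, then
$J(a,b)$ is known by homogeneity. If $q\mid b$, then $J(a,b)=0$. In the
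remaining case, choose a prime $p\mid\gcd(b,q)$, put $q'=q/p$, and choose
$$(\tilde a,\tilde b)\equiv(0,1)\pmod p,\qquad
(\tilde a,\tilde b)\equiv(p^*a,b)\pmod{q'}.$$
By \eqref{low1}, \eqref{low2} and homogeneity, $J(a,b)=J(\tilde a,\tilde b)$,
with an extra term $\delta_p$ in case (R0). Here $[\tilde a]=0$, and
$\gcd(\tilde b,q)=\gcd(b,q)/p$. Repeating the step until the second entry is
prime to $q$, we obtain respectively
\begin{align}
D(2a,b)+E(a,b)&=\kappa[a][b]+\delta(b),\tag{R0$'$}\\
E(2a,b)+E(a,b)&=\kappa[a][b],\tag{R1$'$}\\
E(a,b)&=0,\tag{R2$'$}
\end{align}
where $\delta(b)$ depends only on $\gcd(b,q)$. The last of these contradicts
nonvanishing, so (R2) is disposed of.

From now on $\iota=0$, $c=a+b$ and $d=a-b$. Adding \eqref{addE} for the pair
$(a,b)$ to \eqref{addE} for the pair $(c,d)$ gives
\begin{equation}\label{both}
E(a,b)+E(c,d)=\sum_{x=a,b}\ \sum_{y=c,d}\bigl(E(x,y)+E(2x,y)\bigr).
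\end{equation}

\medskip\noindent\textbf{Condition (R1).}
By (R1$'$), equation \eqref{both} becomes
\begin{equation}\label{rho}
E(a,b)+E(c,d)=\kappa\,([a]+[b])([c]+[d]).
\end{equation}
If $\kappa=0$, then $E$ is unchanged when we remove a factor $2$ from either
entry, and when we replace $(a,b)$ by $(a+b,a-b)$. For coprime odd $a>b>0$,
the odd parts of $a\pm b$ are coprime and less than $a$. So these moves take
every coprime positive pair to $(1,1)$, contrary to nonvanishing.

Hence $\kappa=1$. At the pair $(2,1)$, equation \eqref{addE} gives $E(3,2)=1$
and \eqref{rho} gives $E(3,1)=1$. By (R1$'$), $[3]=E(3,2)+E(3,1)=0$. Suppose
that $[5]=1$. Then \eqref{rho} gives $E(5,1)=E(3,2)=1$ and $E(5,3)=E(4,1)$,
while (R1$'$) gives $E(5,2)=0$ and $E(4,1)=0$. Equation \eqref{addE} at
$(3,2)$ now reads $1=0+0+1+1$, which is false. So $15\mid q$, and $q=15$ by
\eqref{kappa}.

\medskip\noindent\textbf{Condition (R0).}
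By (R0$'$) we have $D(a,b)=D(2a,2b)=E(a,2b)+\kappa[a][b]+\delta(b)$. We
substitute this into \eqref{double}, for the pairs $(a,b)$ and $(2a,b)$, and
into \eqref{addD}. The $\delta$ terms cancel, leaving
\begin{gather}
E(a,4b)=E(a,b)+E(a,2b)=E(2a,b),\label{B1}\\
E(a,b)=E(a,2y)+E(b,2y)+\kappa[y]([a]+[b])\qquad(y=c\text{ or }d).\label{B2}
\end{gather}
The case $y=d$ follows from the case $y=c$ on changing the sign of $b$. By
\eqref{B1} the summand in \eqref{both} is $E(x,2y)$, so \eqref{B2} shows that
\eqref{rho} holds here too. Next, \eqref{B2} for the pair $(c,d)$, combined
with \eqref{B1}, gives
$$E(c,d)=E(a,2c)+E(a,2d)+\kappa[a]([c]+[d]).$$
Adding to this both \eqref{rho} and the case $y=d$ of \eqref{B2}, we get
\begin{equation}\label{tau}
E(a,2c)+E(b,2d)=\kappa\,([b][c]+[a][d]).
\end{equation}

Suppose $\kappa=0$. We show by induction on $\max(a,b)$ that
$E(2^ia,2^jb)=0$ for all coprime odd $a,b>0$ and all $i,j\ge0$. This quantity
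depends only on $i-j$, and by \eqref{B1} it suffices to show that
$E(a,b)=E(2a,b)=0$. For $a=b=1$ these values are $\iota$ and $\kappa$. For
$a>b$, equation \eqref{rho} at $(a,b)$ and equation \eqref{tau} at $(b,a-b)$
give
$$E(a,b)=E(a+b,a-b),\qquad E(2a,b)=E\bigl(a-b,\,2(2b-a)\bigr).$$
In each pair on the right the odd parts are coprime and smaller than $a$ in
absolute value. This completes the induction and contradicts nonvanishing.

Hence $\kappa=1$. We compare \eqref{rho} and \eqref{tau} three times.
\begin{itemize}
\item At $(2,1)$ they give $E(3,1)=E(2,1)$ and $E(3,1)+E(2,1)=[3]+1$. So
$[3]=1$.
\item At $(3,2)$ and $(2,3)$ respectively they give $E(5,1)=E(3,2)$ and
$E(5,1)+E(3,2)=[5]+1$. So $[5]=1$.
\item At $(5,2)$ and $(6,1)$ respectively they give $E(7,3)=E(5,2)$ and
$E(7,3)+E(10,1)=[7]+1$.
\end{itemize}
Therefore $[7]+1=E(5,2)+E(10,1)$. By \eqref{B1} this equals $E(5,1)=E(3,2)$,
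which is $1$ by \eqref{addE} at $(2,1)$. So $7\mid q$, and $q=7$ by
\eqref{kappa}.

\section{Pell numbers}\label{sec-pell}

We now prove Theorem \ref{pell}. Let $K_N=\Q(\cos(2\pi/N))$, whose ring of
integers is $\Z[2\cos(2\pi/N)]$. For $N\ge3$, $L_N$ is the value
$\Phi_N(\alpha,\bar\alpha)$ of the homogeneous cyclotomic polynomial. It is
therefore the norm from $K_N$ to $\Q$ of
$$(\alpha-\zeta\bar\alpha)(\alpha-\zeta^{-1}\bar\alpha)=6+\zeta+\zeta^{-1},$$
where $\zeta$ is a primitive $N$th root of unity.

Two standard remarks will be used repeatedly. First, for an integer $B>2$ the
quotient of $\Z[\zeta+\zeta^{-1}]$ by $B+\zeta+\zeta^{-1}$ is a quotient of
$\Z$. So each prime dividing the norm of this element lies under just one of
its prime ideal factors, and the two exponents are equal. Second, if an odd
prime $p$ divides $L_N$, then $\zeta$ reduces to a root of $X^2+6X+1$ modulo
some prime above $p$. The roots $-3\pm2\sqrt2$ are distinct and mutually
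inverse modulo $p$, and Frobenius fixes or exchanges them according as
$\bigl(\frac2p\bigr)$ is $1$ or $-1$. If $r_p$ denotes their multiplicative
order, it follows that
\begin{equation}\label{order}
r_p\text{ is the prime-to-$p$ part of }N,\qquad r_p\ge3,\qquad
p\equiv\bigl(\tfrac2p\bigr)\pmod{r_p}.
\end{equation}
We note that $r_3=4$, $r_5=3$ and $r_7=6$, and that $r_p=4$ only for $p=3$.

Assume that $N\ge3$ and that every prime not dividing $2N$ has even exponent
in $L_N$. We must show that $N$ is $7$ or $30$.

If $N$ is a power of $2$, then $L_N=\alpha^{N/2}+\bar\alpha^{N/2}=2X$, where
$X>1$ is odd and $X^2-2Y^2=1$ for some integer $Y$. By assumption $X=z^2$. The
coprime numbers $z^2-1$ and $(z^2+1)/2$ have product $Y^2$, so $z^2-1$ is a
positive square, which is absurd.

So write $N=Ms$ with $M=2^eq$, where $s$ is odd and $q>1$ is the product of
the odd primes dividing $N$. Since $\Phi_N(X,Y)=\Phi_M(X^s,Y^s)$, the number
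$L_N$ is also the norm from $K_M$ of
$$\Delta=8u_s^2-(2-\xi-\xi^{-1}),$$
where $\xi$ is any primitive $M$th root of unity. Here $u_s$ is odd and
$2-\xi-\xi^{-1}$ is prime to $2$, so $L_N$ is odd. Let $p$ be the largest
prime factor of $q$. By \eqref{order}, no other prime factor of $q$ divides
$L_N$. Hence $L_N$ is a square or $p$ times a square.

This already excludes $M=12$. In that case $L_N=B^2-3$ with $B=8u_s^2-2\ge6$,
which is not a square and, being $1$ mod $8$, is not three times a square.

\medskip\noindent\textbf{An auxiliary element.}
Put $\theta=2\pi/q$, and choose a real abelian field $F$ and $x\in F$ as
follows:
$$
\begin{array}{c|cccc}
 & e=0 & e=1 & e=2 & e\ge3\\ \hline
x & \sqrt2\sin\theta & \sqrt2\cos\theta & \cos\theta-\sin\theta & \sqrt2\cos(\pi/M)\\
F & \Q(x) & K_q(\sqrt2) & K_{4q} & K_{2M}
\end{array}
$$
In each case $2x^2=2-\xi-\xi^{-1}$ for a suitable $\xi$. Thus $F\supseteq K_M$
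and $\Delta=2(A+x)(A-x)$, where $A=2u_s$. Define
$$\mu=\frac{(x+A)(x-1)(x^2-2)}{x^3(x+1)} .$$
Write $y\sim z$ if $y/z$ is totally positive. The element $\mu$ has three
properties.

(a) \emph{$\mu\sim x(1-x^2)$.} Indeed, every conjugate of $x$ is less than
$\sqrt2$ in absolute value, and $A\ge2$.

(b) \emph{$\mu$ is a square in the completion of $F$ at each prime above $2$.}
Put $y=1/x$, so that $y^2$ is $2$ times a local unit. As $A\equiv2\pmod4$, we
have, modulo $4y$,
$$\mu=\frac{(1+Ay)(1-y)(1-2y^2)}{1+y}
\equiv\Bigl(1-\frac{2y^2}{1+y}\Bigr)(1-2y^2)\equiv(1-2y^2)^2\equiv1.$$
Hensel's lemma now gives (b).

(c) \emph{$\mu$ has even valuation at each odd prime not above $p$. If
$q\ne p$ and $L_N$ is a square, the same holds above $p$.} To see this, note
that up to roots of unity the numbers $2x^2$, $2(x^2-1)$ and $2(x^2-2)$ are
$(1-\xi)^2$, $1+\xi^2$ and $(1+\xi)^2$. They divide $(1-\xi^4)^2$, which is a
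unit away from $p$, and a unit everywhere if $q\ne p$. So at the primes in
question $x$, $x\pm1$ and $x^2-2$ are units. At most one of $A\pm x$ is then a
non-unit, so the valuation of $A+x$ is either $0$ or that of $\Delta$, which
is even.

We use Hilbert's reciprocity law: for nonzero $w,\Lambda\in F$, the quadratic
Hilbert symbols $(w,\Lambda)$ at all places of $F$ have product $1$
\cite[Ch.~VI, \S8]{Ne}. Let $\Lambda$ be a product of conjugates of $\mu$, so
that it too satisfies (b) and (c), and let $w$ be a unit at all odd primes. If
$W$ is the number of real places where $w$ and $\Lambda$ are both negative,
the law reads
\begin{equation}\label{hilbert}
(-1)^W=\prod_{\fp\mid p}\Bigl(\frac w{\fp}\Bigr)^{\ord_\fp\Lambda}.
\end{equation}

As a first application, we show that \emph{$\iota=0$ when $e\le2$}. By
\eqref{iota} we may assume $q=p$. Since $M\ne12$, \eqref{order} shows that
$p\nmid L_N$, so $x+A$ is a unit above $p$. The prime $p$ is totally ramified
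in $K_p$, with uniformizers $\sin^2\theta$ and $\sin^22\theta$, and
$[F:K_p]=2$. For $e=0$ or $2$, it follows that $F$ has a single prime above
$p$, with residue field $\F_p$ and with uniformizer $x$ or
$x^2-1=-\sin2\theta$ respectively. For $e=1$, the residue fields above $p$ are
those of $\Q(\sqrt2)$, and $x^2-2$ is a uniformizer at each prime. In all
three cases $\ord_\fp\mu$ is odd for every $\fp\mid p$. Apply \eqref{hilbert}
with $\Lambda=\mu$, taking $w=2$ if $e\ne1$ and $w=2+\sqrt2$ if $e=1$. The
left side is $1$ and the right side is $\bigl(\frac2p\bigr)$, so $\iota=0$ by
\eqref{iota}.

\medskip\noindent\textbf{Counting real places.}
In each case we now choose $\Lambda$ and a family of elements $w_k$
$(k\in\Z)$, and compute the corresponding count $W(k)$ modulo $2$. Each $w_k$
will be integral away from $2$ and will divide some $\cos j\theta$ there, so
it is a unit at all odd primes.

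For $e=0$ take $\Lambda=\mu\sim\sqrt2\sin\theta\cos2\theta$ and
$w_k=1+\sqrt2\sin k\theta$, a divisor of $\cos2k\theta$. The real places of
$F$ are given by $x\mapsto\sqrt2\sin j\theta$ for $j\in U$. At the place $j$,
$\Lambda$ is negative when $S_1+C_2=1$, and $w_k$ is negative when
$S_k=C_{2k}=1$. If $q\nmid k$, just one of $\pm j$ has $S_k=1$. Using
$S_k=S_{2k}+C_k$ and $\iota=0$, we get
$$W(k)=\sum_GC_{2k}(S_1+S_k+1+C_2)=D(2k,1)+E(k,1)+\kappa[k].$$
If $q\mid k$, both $W(k)$ and the last expression are $0$.

For $e=1$ take $\Lambda=\mu\sim-\sqrt2\cos\theta\cos2\theta$ and
$w_k=2\cos k\theta+\sqrt2$, a divisor of $2\cos2k\theta$. A real place is
given by $j\in G$ and a sign for $\sqrt2$. For each $j$, $\Lambda$ is negative
just when $\sqrt2$ has the sign of $\cos j\theta\cos2j\theta$. Also $w_k$ has
the sign of $\cos jk\theta$ if $C_{2k}(j)=0$, and the sign of $\sqrt2$
otherwise. So
$$W(k)=\sum_G\bigl((1+C_{2k})C_k+C_{2k}(C_1+C_2)\bigr)=E(2k,1)+E(k,1)+\kappa[k].$$

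For $e=2$ we have $\mu\sim(\cos\theta-\sin\theta)\sin2\theta$. Its norm to
$K_q$ is $\sim-\cos2\theta$, so a conjugate $\Lambda$ of this norm satisfies
$\Lambda\sim-\cos\theta$.

For $e\ge3$ we can arrange that $\Lambda\sim\cos\theta$. By the order of an
angle $\phi$ we mean the order of $\exp(i\phi)$. If this is divisible by $8$,
then $\phi\pm\pi/2$ have the same order as $\phi$, so their cosines are
conjugate to $\cos\phi$, and
$$2\cos\phi\cos(\phi\pm\pi/2)=\cos(2\phi\pm\pi/2).$$
Now $\mu\sim-\sqrt2\cos\phi\cos2\phi$ with $\phi=\pi/M$. Its product with its
conjugate under $\phi\mapsto\phi+\pi/2$ is $\sim\cos(2\phi\pm\pi/2)$ for one
choice of sign, and this angle has order $2^eq$. From an angle of order
$2^iq$ with $i\ge4$, the displayed identity leads to one of order $2^{i-1}q$.
From an angle of order $8q$ it leads, with the right choice of sign, to one of
order $q$. A final conjugation gives $\Lambda$.

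For all $e\ge2$, let $f=[F:K_q]$. This is a power of $2$, and $F=K_{2fq}$. Put
$\beta=\pi/(2f)$ and
$$w_k=\cos k\theta-\tan\beta\,\sin k\theta=\frac{\cos(k\theta+\beta)}{\cos\beta}\in F.$$
The conjugates of $w_k$ over $K_q$ arise on replacing $\beta$ by
$\beta,3\beta,\dots,(2f-1)\beta$, and their product is $\cos fk\theta$. So the
number of places above $j\in G$ at which $w_k$ is negative has parity
$C_{fk}(j)$. The sign of $\Lambda$ depends only on $j$. Using $\iota=0$ when
$e=2$, we obtain
$$W(k)=E(fk,1).$$

\medskip\noindent\textbf{The counts are even.}
Modulo the primes above $p$, the element $w_k$ depends only on $k$ modulo
$q'=q/p$. By \eqref{hilbert}, so does $W(k)$. If $q=p$, then $W(k)=W(0)=0$. If
$q\ne p$ and $L_N$ is a square, then $W(k)=0$ by (c) and \eqref{hilbert}.

There remains the case that $q\ne p$ and $L_N$ is $p$ times a square. We may
change $k$ modulo $q'$ so that $p\mid k$, and then $[k]=0$. By \eqref{order},
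$p^*\equiv\pm1\pmod{q'}$, so \eqref{low1} gives $E(2^ik,1)=0$ for all $i\ge0$.
This proves $W(k)=0$ for $e\ge1$. For $e=0$, the formula for $\Delta$ gives
$L_N\equiv(-1)^{\varphi(q)/2}\Phi_q(1)=1\pmod8$. Hence $p\equiv1\pmod8$, and
\eqref{order} gives $p^*=p\equiv1\pmod{q'}$. So $D(2k,1)=0$ by \eqref{low1},
and again $W(k)=0$.

\medskip
Thus (R0) holds if $e=0$, (R1) holds if $e=1$, and (R2) holds if $e\ge2$. By
section \ref{sec-three}, $M$ is $7$ or $30$. In both cases $p\nmid L_N$ by
\eqref{order}, so $L_N$ is a square. It remains to see that $s=1$.

If $M=7$, then $L_N=Y^3-7Y^2+14Y-7$ with $Y=8u_s^2$. If $s>1$, then $7\mid s$
and so $13\mid u_s$. This makes $L_N\equiv6\pmod{13}$, which is not a square.

If $M=30$, then $L_N=Y^4+7Y^3+14Y^2+8Y+1$ with $Y=8u_s^2-4$. If $s>1$, then
$Y>4$, and
$$\bigl(Y^2+\tfrac72Y\bigr)^2<L_N<\bigl(Y^2+\tfrac72Y+1\bigr)^2,$$
the second difference being $Y(Y-4)/4$. So $L_N$ is not a square. This proves
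Theorem \ref{pell}.

\section{Multiplicative relations}\label{sec-mult}

We deduce Theorem \ref{indep}. The use of a prime of odd exponent follows the
proof of Lagarias's result given in \cite{GT}. The added complication is that
such a prime may divide other denominators.

For each $d\ge3$ other than $7$ and $30$, fix a prime $p(d)\nmid2d$ that
divides $L_d$ to an odd power. By \eqref{order}, $p(d)$ determines $d$, and
$d\le p(d)+1$. Consequently
\begin{equation}\label{triangular}
p(d')\le p(d)\quad\Longrightarrow\quad p(d)\nmid d',
\end{equation}
since either $d'=d$ or $d'\le p(d')+1<p(d)$. We claim the following.
\begin{quote}
$(*)$ \emph{If $r$ has denominator $d\ne7,30$, there is an automorphism of
$\overline\Q$ that exchanges $\lambda(r)$ with $-1/\lambda(r)$ and fixes
$\lambda(r')$ for every $r'\ne r$ whose denominator is prime to $p(d)$.}
\end{quote}
We have $2\lambda(r)=2\cos\pi r+\sqrt{\Delta_r}$, where
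$\Delta_r=6+2\cos2\pi r$ has norm $L_d$. So $\Delta_r$ has odd valuation at a
prime of $K_d$ above $p(d)$. Extend this to a prime $\mathfrak P$ of
$\overline\Q$. The inertia group of $\mathfrak P$ fixes all roots of unity of
order prime to $p(d)$, and contains an element that negates $\sqrt{\Delta_r}$.
These roots of unity remain distinct modulo $\mathfrak P$, so only
$\exp(\pm2\pi ir)$ reduce to roots of $X^2+6X+1$. Hence $\Delta_{r'}$ is a
unit at $\mathfrak P$, and the inertia group fixes its square root. This
proves $(*)$.

Now suppose $\prod\lambda(r)^{n_r}=1$, where $r$ runs over a finite nonempty
set avoiding $\frac17,\frac1{30},\frac7{30}$, and each $n_r$ is a nonzero
integer. Suppose some denominator lies outside $\{3,4,6,7,30\}$. Among the $r$
with denominator $d\ne7,30$, choose one with $p(d)$ largest. Then $p(d)>7$, so
by \eqref{triangular} none of the denominators is divisible by $p(d)$.
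Applying $(*)$ gives $\lambda(r)^{2n_r}=\pm1$, which is impossible because
$\lambda(r)>1$.

So only the denominators $3,4,6,7,30$ occur. Write $t(r)=2\cos\pi r$, so that
$\lambda(r)$ is the positive solution of $z-1/z=t(r)$. The elementary
identities
$$t(\tfrac17)-1/t(\tfrac17)=t(\tfrac27),\qquad
t(\tfrac1{30})-1/t(\tfrac1{30})=t(\tfrac7{30})$$
and their conjugates give
\begin{gather*}
\lambda(\tfrac17)=1/t(\tfrac37),\qquad\lambda(\tfrac27)=t(\tfrac17),\qquad
\lambda(\tfrac37)=t(\tfrac27),\\
\lambda(\tfrac1{30})=1/t(\tfrac{13}{30}),\quad\lambda(\tfrac7{30})=t(\tfrac1{30}),\quad
\lambda(\tfrac{11}{30})=t(\tfrac7{30}),\quad\lambda(\tfrac{13}{30})=1/t(\tfrac{11}{30}).
\end{gather*}
The relations \eqref{sporadic} now amount to
$t(\frac17)t(\frac27)t(\frac37)=1$ and
$$t(\tfrac1{30})t(\tfrac{11}{30})=\bigl(t(\tfrac7{30})t(\tfrac{13}{30})\bigr)^{-1}
=\tfrac12(1+\sqrt5)=\lambda(\tfrac13).$$
Also $\lambda(\frac14)^2=2+\sqrt3$ and $\lambda(\frac16)^2=(5+\sqrt{21})/2$.

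The squares of our units thus lie in four fields: $\Q(\sqrt3)$ for denominator
$4$, $\Q(\sqrt{21})$ for $6$, the cyclic cubic field $K_7$ for $7$, and the
cyclic quartic field $K_{15}\supset\Q(\sqrt5)$ for $3$ and $30$. Their
compositum has degree $48$, so each meets the compositum of the other three in
$\Q$. The only positive rational unit is $1$, so our relation splits into one
relation in each field. The two quadratic fields contribute none.

The numbers $t(\frac17)^2,t(\frac27)^2,t(\frac37)^2$ are distinct and are
permuted cyclically by the Galois group. The group they generate, tensored
with $\Q$, therefore contains the two-dimensional irreducible representation.
So $\lambda(\frac27)$ and $\lambda(\frac37)$ are independent.

Similarly the numbers $y_0>y_1>y_2>y_3$ given by $t(j/30)^2$ for
$j=1,7,11,13$ are permuted cyclically, in that order. Since $y_0\ne y_2$ and
$y_0y_2\ne y_1y_3$, both nontrivial rational irreducible representations of
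the Galois group occur, and the rank is at least $3$. So $\lambda(\frac13)$,
$\lambda(\frac{11}{30})$ and $\lambda(\frac{13}{30})$ are independent. No
relation remains, and Theorem \ref{indep} is proved.

\section{Recurrence and reciprocity}\label{sec-recip}

We can now return to tilings. Put $\ell=\lfloor m/2\rfloor$ and
$\lambda_j=\lambda(j/(m+1))$ for $1\le j\le\ell$. The formula of Kasteleyn
\cite{Ka} and Temperley and Fisher \cite{TF}, in the form used by Stanley
\cite{St}, says that for $mn$ even
$$T(m,n)=\prod_{j=1}^{\ell}
\frac{\lambda_j^{\,n+1}-(-1/\lambda_j)^{n+1}}{\lambda_j+1/\lambda_j}.$$
For $I\subseteq\{1,\dots,\ell\}$ let
$\gamma_I=\prod_{j\notin I}\lambda_j\prod_{j\in I}(-1/\lambda_j)$, which has
sign $(-1)^{|I|}$. Expanding the product, we find a constant $\nu>0$ such that
for all $n\ge0$
\begin{equation}\label{expand}
T(m,n)=\begin{cases}
\nu\sum_I|\gamma_I|\,\gamma_I^n&\text{if $m$ is even,}\\[2pt]
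\nu\sum_I|\gamma_I|\,\bigl(\gamma_I^n+(-\gamma_I)^n\bigr)&\text{if $m$ is odd.}
\end{cases}
\end{equation}
Let $\Gamma$ be the set of values $\gamma_I$ for even $m$, and of values
$\pm\gamma_I$ for odd $m$. All the coefficients in \eqref{expand} are
positive, so nothing cancels. Hence
$$Q_m(x)=\prod_{\gamma\in\Gamma}(1-\gamma x),\qquad\rho=|\Gamma|.$$

The number $|\gamma_I|$ determines, and is determined by,
$\prod_{j\in I}\lambda_j$. By Theorem \ref{indep} and \eqref{sporadic}, the
$\lambda_j$ fall into mutually independent blocks, all of them singletons
except for the following two.
\begin{itemize}
\item If $7\mid m+1$, there is a block $\{y,z,yz\}$ with $y,z$ independent.
Its $8$ subsets have $7$ distinct products. The two subsets with the same
product have sizes of opposite parity.
\item If $30\mid m+1$, there is a block $\{w,y,wy,z,wz\}$ with $w,y,z$
independent. Its subset products have the form $y^iz^jw^k$ with
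$0\le i,j\le2$. There are $2$, $3$ or $4$ possible values of $k$, according as
neither, one or both of $i,j$ equal $1$. So its $32$ subsets have
$4\cdot2+4\cdot3+4=24$ distinct products.
\end{itemize}
For even $m$ the second block is absent, and a coincidence in the first block
gives roots of opposite sign. So $\rho=2^\ell$. For odd $m$, $\rho$ is twice
the number of values $|\gamma_I|$. This is $2^{\ell+1}$, multiplied by $7/8$
if the first block is present and by $3/4$ if the second is. The formula for
$\rho$ follows. For $m=13$ it gives $112$, in agreement with the computation
in \cite{GT}.

Formula \eqref{expand} also gives the extension to negative $n$. Complementing
$I$ replaces $\gamma_I$ by $(-1)^\ell/\gamma_I$, and so replaces
$|\gamma_I|\gamma_I^{-2-n}$ by $(-1)^{\ell n}|\gamma_I|\gamma_I^n$. Since both
sides of \eqref{recip} vanish when $mn$ is odd, this proves \eqref{recip}. It
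also shows that $\Gamma$ is stable under $\gamma\mapsto\epsilon/\gamma$, so
that $x^\rho Q_m(\epsilon/x)=Q_m(x)/\prod_\Gamma(-\gamma)$. Half the members
of $\Gamma$ are positive, so the product is $(-1)^{\rho/2}$, which is $1$ for
$m\ge3$. The rational function $R=P_m/Q_m$ satisfies
$R(1/x)=-\sum_{n\ge1}T(m,-n)x^n$, and $T(m,-1)=0$. So \eqref{recip} gives
$R(\epsilon/x)=-x^2R(x)$, and the identity for $P_m$ follows.

Finally, translates of \eqref{recip} convert any identity of the kind
described in Theorem \ref{main} into one of the form
$\sum_ka'_kT(m,n+k)=0$. By \eqref{expand}, this holds for all $n$ only if
$\sum_ka'_kX^k$ is divisible by $\prod_\Gamma(X-\gamma)$. It is then a
combination of translates of the shortest recurrence. The proof of Theorem
\ref{main} is complete.

Lagarias's result extends as well: \emph{$Q_m$ is irreducible over $\Q$
whenever $m$ is even and $7\nmid m+1$.} Indeed, up to a common sign the
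members of $\Gamma$ are the products $z_1\cdots z_\ell$, where $z_j$ is either
solution of $z-1/z=2\cos(2\pi j/(m+1))$. The Galois group of $\overline\Q$
acts on these systems of choices. Each coordinate corresponds, up to sign, to
one pair $\lambda(r),-1/\lambda(r)$. List the coordinates in increasing order
of $p(d)$, where $d$ is the denominator of $r$. By $(*)$ and
\eqref{triangular}, any coordinate can be switched without disturbing the
earlier ones. So the action is transitive.

\section{Motivation}\label{sec-motive}

To prove that an integer is not a square, it is enough to find a Jacobi symbol
modulo that integer which equals $-1$. This is the method of Terjanian and
Rotkiewicz that Granville \cite{Gr} applied to primitive parts. Jacobi symbols
also underlie the recent work of Lin and Luo on quartic equations, discussed
by Walsh \cite{Wa}. For Pell numbers of odd index, however, the symbols
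$(u_k/u_N)$ with $k$ prime to $2N$ all equal $1$, so other numerators are
needed.

They are supplied by the factorization
$$6+2\cos2\phi=(2\sqrt2+2\sin\phi)(2\sqrt2-2\sin\phi).$$
It shows that the primes we care about split in a larger real field, which has
more units, and $w_k$ is essentially such a unit. The extra factors in $\mu$
were chosen to cancel the first factor $2$-adically, so that only signs are
left in the reciprocity law.

The treatment of those signs has classical models. The addition laws
\eqref{addE} and \eqref{addD} imitate the three-term relations for Dedekind
sums and modular symbols. The last step of the nonvanishing argument is the
usual proof of Weber's theorem on the signs of cyclotomic units of $2$-power
conductor. In this light the numbers $7$ and $30$ have a simple explanation.
Condition (R0) or (R1) determines $E$ by a Euclidean algorithm, and the values
it assigns to pairs of small integers are consistent only if $7$, respectively
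$15$, divides the modulus.

\end{document}
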